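\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,xcolor}
\usepackage[colorlinks,citecolor=purple,linkcolor=blue,urlcolor=teal]{hyperref}
\usepackage[a4paper,portrait,margin=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\chsh}{\operatorname{chsh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Bell nonlocality of ordered vector spaces\\ without post-selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any two non-classical general probabilistic theories, that is, any two finite dimensional convex bodies neither of which is a simplex, have a Bell nonlocal joint state. This answers a question of Aubrun, Lami, Palazuelos and Pl\'avala. The Bell test uses two binary measurements on each side, with no local filtering or post-selection. Unlike the filtered problem, this one is not determined by the positive cones, and the violation has no uniform lower bound. We bound it from below by a product of local invariants, and show that the invariant vanishes only for simplices. We also allow one of the state spaces to be infinite dimensional, provided that the other is a polytope.\medskip

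MSC2020 46A40, 46A55, 52A20, 81P16, 81P40.
\end{abstract}

{\footnotesize\tableofcontents}\medskip

\section{Introduction}

This article addresses a problem from the foundations of physics. A general probabilistic theory is a finite dimensional directed Archimedean ordered vector space with a distinguished strictly positive functional $u$, called the unit. It is classical if the space is a vector lattice. Aubrun, Lami, Palazuelos and Pl\'avala proved in \cite{alpp1} that any two non-classical theories have an entangled joint state, as conjectured by Barker \cite{bar}.

What remained open is whether any two such theories violate a Bell inequality. This is asked in \cite{alp}, together with a quantitative version, and again in \cite{alpp2}, after Barker's conjecture had been settled. We show that the answer is positive, and that the Clauser-Horne-Shimony-Holt (CHSH) inequality always suffices.

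The certificate of entanglement in \cite{alpp1,alpp2} already has the shape of the CHSH inequality. As its authors point out, however, the two outcomes of each ``measurement'' there add up to an auxiliary functional instead of $u$. In physical terms, the experiment is post-selected on passing a local filter. A filtered violation is a property of the two cones alone, and it does not imply that the state is nonlocal, even in quantum theory \cite{hqbb}. In a Bell test the units are prescribed, and they matter: in Example \ref{nogap} the cones are fixed and the filtered CHSH value is $4$, while the true value is arbitrarily close to the classical bound $2$. So there is no uniform gap to exploit.

The earlier results known to us concern special pairs. Every non-classical theory has incompatible measurements \cite{pla}, and incompatibility has been related to CHSH violations with a suitable partner in \cite{wpf,sb,jen} and \cite[Theorem 2.39]{lam}. Regular polygons are studied in \cite{jgbb,tak}. The argument behind the bound $19/18$ for the ratio of the projective and injective norms in \cite{alpsw} covers centrally symmetric state spaces.\medskip

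Part of our argument resembles Bilokopytov's approach to the Riesz-Kantorovich theorem in \cite[Subsection 2.4]{bil}. There, an operator $T$ defined only on a subspace $H$ gives rise to the map $\tau_{T}(x)=\bigvee T\left([0,x]\cap H\right)$ on the positive cone of the whole space. This map is always superadditive, and the work consists in deriving its subadditivity from some weak substitute for the Riesz decomposition property. Here the substitute is the absence of Bell violations. The formula appears first for one-dimensional $H$, where it produces the states and measurements for a Bell test. If none of these tests succeeds, a finite set of vertices is singled out. We then take $H$ to be their span and prove subadditivity, which forces $H$ to be the entire space.

Two ingredients are borrowed. The tensor $\omega_{0}$ in Subsection \ref{sbviol} and the factorization of its CHSH value are due, in different notation, to \cite{alpp1}. Correcting such a tensor by a small multiple of an elementary one is an idea used for normed spaces in \cite{alpsw}.\medskip

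The text is arranged as follows. Section \ref{secpre} is preparatory. In Subsection \ref{sbmod} we state the problem, in Subsection \ref{sbsplit} we introduce an invariant $\nu$ which measures how the affine diameters of a state space cross, and in Subsection \ref{sbrk} we connect these diameters with the Riesz-Kantorovich formula.

The problem is solved in Section \ref{secmain}. Theorem \ref{violation} estimates the Bell violation in terms of $\nu$. Subsections \ref{sbapex} and \ref{sbadd} show that in finite dimension $\nu$ vanishes only for vector lattices (Theorem \ref{nu}), and the main result, Theorem \ref{main}, follows. In Section \ref{secinf} we pair a polytope with the dual of an arbitrary order unit space (Theorem \ref{polytope}); the general infinite dimensional case is left open. Two examples are postponed until Section \ref{secex}.

\section{Models and splittings}\label{secpre}

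\subsection{Joint states and Bell inequalities}\label{sbmod}

By a \emph{model} we mean a pair $(E,u)$, where $E\ne\{0\}$ is a directed Archimedean ordered vector space and $u$ is a strictly positive linear functional on $E$. The set of \emph{states} is $K_{E}:=\{x\in E_{+},~ u(x)=1\}$. An \emph{effect} is a linear functional $e$ with $0\le e\le u$, and a \emph{measurement} is a finite family of effects whose sum is $u$.

If $\dim E<\infty$, then $E_{+}$ is closed and $K_{E}$ is a convex body in the hyperplane $u^{-1}(1)$. Thus, finite dimensional models are exactly the general probabilistic theories of \cite{alp,alpp2}. In this case $E$ is a vector lattice if and only if $K_{E}$ is a simplex. We refer to \cite{at} for these facts.

Throughout the subsection $(E,u)$ and $(F,w)$ are models. We view an element $\omega$ of the algebraic tensor product $E\otimes F$ as a bilinear form on pairs of functionals. We call $\omega$ \emph{positive} if $\omega(e,g)\ge 0$ for all effects $e$ on $E$ and $g$ on $F$; then also $\omega(e,g)\le\omega(u,w)$. A \emph{joint state} is a positive $\omega$ with $\omega(u,w)=1$. In finite dimension these are the states of the maximal tensor product.

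A joint state $\omega$ is \emph{local} if, for any finite lists of measurements $(e^{i}_{k})_{k}$ on $E$ and $(g^{j}_{l})_{l}$ on $F$, the array $\omega(e^{i}_{k},g^{j}_{l})$ is a convex combination of arrays of the form $p^{i}_{k}q^{j}_{l}$, where all $p^{i}$ and $q^{j}$ are probability vectors. Otherwise $\omega$ is \emph{nonlocal}, or \emph{violates a Bell inequality}. The following is well known.

\begin{proposition}\label{local}
If $E$ is a vector lattice, then every joint state is local.
\end{proposition}
\begin{proof}
By the Riesz-Kantorovich theorem the order dual of $E$ is a vector lattice, and so it has the Riesz decomposition property. Hence, the measurements $(e^{i}_{k})_{k}$ have a common refinement. That is, there is a measurement $(r_{\lambda})$, indexed by tuples of outcomes, such that $e^{i}_{k}=\sum_{\lambda_{i}=k}r_{\lambda}$. Omitting the terms with $\omega(r_{\lambda},w)=0$, we get
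$$\omega(e^{i}_{k},g^{j}_{l})=\sum_{\lambda}\omega(r_{\lambda},w)\cdot\mathbf{1}_{\{\lambda_{i}=k\}}\cdot\frac{\omega(r_{\lambda},g^{j}_{l})}{\omega(r_{\lambda},w)},$$
which is a convex combination of the required form.
\end{proof}

Consider the polynomial $\Gamma(\alpha,\beta,\gamma,\delta):=\beta+\gamma-\alpha\gamma-\beta\gamma-\beta\delta+\alpha\delta$. It is affine in $\alpha$ and in $\delta$, and interpolation in these two variables gives
\begin{equation}\label{interp}
\begin{split}
\Gamma={}&\alpha\delta(1-\beta\gamma)+\alpha(1-\delta)\beta(1-\gamma)\\
&+(1-\alpha)\delta(1-\beta)\gamma+(1-\alpha)(1-\delta)(\beta+\gamma-\beta\gamma).
\end{split}
\end{equation}
In particular, $0\le\Gamma\le 1$ on $[0,1]^{4}$. Given $\omega\in E\otimes F$, effects $e,f$ on $E$ and effects $g,h$ on $F$, put
\begin{align*}
\Gamma_{\omega}&:=\omega(f,w)+\omega(u,g)-\omega(e,g)-\omega(f,g)-\omega(f,h)+\omega(e,h),\\
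S_{\omega}&:=\omega(s_{1},s'_{1})-\omega(s_{1},s'_{2})+\omega(s_{2},s'_{1})+\omega(s_{2},s'_{2}),
\end{align*}
where $s_{1}:=2e-u$, $s_{2}:=2f-u$, $s'_{1}:=2g-w$ and $s'_{2}:=2h-w$. Expanding shows that $S_{\omega}=2\omega(u,w)-4\Gamma_{\omega}$.

If $\omega$ is a local joint state, then $\Gamma_{\omega}$ is an average of values of $\Gamma$ on $[0,1]^{4}$, and so $|S_{\omega}|\le 2$. This is the CHSH inequality \cite{chsh} for the measurements $(e,u-e)$, $(f,u-f)$, $(g,w-g)$ and $(h,w-h)$. We denote by $\chsh(E,F)$ the supremum of $|S_{\omega}|$ over all joint states and all effects. If $\chsh(E,F)>2$, then there is a nonlocal joint state.

\subsection{Splittings}\label{sbsplit}

Let $(E,u)$ be a model. A \emph{splitting} of $x\in E_{+}$ is a pair $(a,e)$, where $a\in[0,x]$ and $e$ is an effect such that
$$e(x)=e(a)=u(a).$$
In other words, $e$ vanishes at $x-a$ and $u-e$ vanishes at $a$. If $(a,e)$ is a splitting of $x$, then so is $(x-a,u-e)$. When $x\in K_{E}$ and $a\ne 0,x$, the normalizations of $a$ and $x-a$ are the ends of a chord through $x$, and they lie in two parallel supporting hyperplanes of $K_{E}$. Such chords are known as affine diameters (see the survey \cite{sol}).

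Define $\nu(E)$ to be the supremum of the numbers $\kappa f(a)$, taken over all $x\in K_{E}$, all splittings $(a,e)$ and $(b,f)$ of $x$, and all $\kappa\in[0,1]$ such that
$$a+b\le(2-\kappa)x.$$
The equality $\nu(E)=0$ will serve as our decomposition property. We will use it in the following form, which imitates the fact that two sets are disjoint if their complements cover the whole space.

\begin{lemma}\label{disjoint}
Assume that $\nu(E)=0$, and let $(a,e)$ and $(b,f)$ be splittings of $x\in E_{+}$. If $x$ is dominated by a multiple of $(x-a)+(x-b)$, then $f(a)=0$.
\end{lemma}
\begin{proof}
The case $x=0$ is trivial, so after scaling we may assume that $x\in K_{E}$. There is $\kappa\in(0,1]$ with $\kappa x\le 2x-a-b$, and so $0\le\kappa f(a)\le\nu(E)=0$.
\end{proof}

\begin{example}\label{quantum}
Let $E$ be the space of self-adjoint trace class operators on a Hilbert space of dimension at least two, and let $u:=\tr$. Let $P,Q$ be rank one orthogonal projections with $\tr PQ=\frac12$, and let $\Pi$ be the orthogonal projection onto the sum of their ranges. Then $\left(\frac12P,\tr(P\,\cdot)\right)$ and $\left(\frac12Q,\tr(Q\,\cdot)\right)$ are splittings of $\frac12\Pi$. Since $P+Q\le\big(1+\frac{1}{\sqrt2}\big)\Pi$, we get $\nu(E)\ge\frac14\big(1-\frac{1}{\sqrt2}\big)>0$.
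\qed\end{example}

\subsection{The Riesz-Kantorovich formula along a ray}\label{sbrk}

In this subsection $(E,u)$ is a model with $2\le\dim E<\infty$. We write $K:=K_{E}$, and $\partial K$ stands for the boundary of $K$ in $u^{-1}(1)$.

Let $N$ be the set of effects whose minimum on $K$ is $0$ and whose maximum on $K$ is $1$. It is compact and stable under $f\mapsto u-f$. If a functional $f$ has minimum $m$ and maximum $M>m$ on $K$, its \emph{normalization} $\frac{f-mu}{M-m}$ belongs to $N$. By the supporting hyperplane theorem, $x\in E_{+}$ lies in $\Int E_{+}$ if and only if no $f\in N$ vanishes at $x$. Every element of $E$ is dominated by a multiple of such an $x$.

For $v\in K$, the Riesz-Kantorovich formula applied to the restriction of $u$ to $\R v$ reads
$$\tau_{v}(x):=\bigvee u\left([0,x]\cap\R v\right)=\max\{\lambda\ge 0,~ \lambda v\le x\},\qquad x\in E_{+}.$$

\begin{lemma}\label{ray}
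Let $v\in K$. Then:
\item[(i)] $\tau_{v}$ is superadditive on $E_{+}$ and continuous on $\Int E_{+}$.
\item[(ii)] Let $x\in E_{+}$ and let $f$ be an effect with $f(v)=1$. If $f(x)\le g(x)$ for every positive functional $g$ with $g(v)=1$, then $\left(\tau_{v}(x)v,f\right)$ is a splitting of $x$.
\item[(iii)] If $v\in\partial K$, then the set $B_{v}:=\{y\in\partial K,~ y+v\in\Int E_{+}\}$ is connected.
\end{lemma}
\begin{proof}
(i): Superadditivity is immediate. Since $\tau_{v}$ is also finite and positively homogeneous, it is concave, hence continuous on $\Int E_{+}$.\medskip

(ii): Every positive functional $g$ satisfies $g(x)\ge f(x)g(v)$: this is trivial if $g(v)=0$, and follows by scaling otherwise. As $E_{+}$ is closed, we get $f(x)v\le x$, and so $\tau_{v}(x)\ge f(x)$. Applying $f$ to $\tau_{v}(x)v\le x$ gives the opposite inequality. Hence, $a:=\tau_{v}(x)v$ satisfies $f(x)=f(a)=u(a)$.\medskip

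(iii): For $x\in\Int E_{+}$ put $y:=x-\tau_{v}(x)v\in E_{+}$. This element is not interior, by the maximality of $\tau_{v}(x)$, and it is nonzero, because $v$ is not interior. Hence, $\pi(x):=y/u(y)$ lies in $\partial K$. Since $\pi(x)+v$ dominates a positive multiple of $x$, we have $\pi(x)\in B_{v}$. By (i) the map $\pi:\Int E_{+}\to B_{v}$ is continuous, and so it suffices to show that it is onto.

Let $y\in B_{v}$ and take $f\in N$ with $f(y)=0$. Then $f(v)=f(y+v)>0$, and so $\lambda v\le y+v$ implies $\lambda\le 1$. Thus, $\tau_{v}(y+v)=1$ and $\pi(y+v)=y$.
\end{proof}

A point $s\in\partial K$ is \emph{smooth} if exactly one member of $N$ vanishes at $s$; we denote this member by $f_{s}$. Smooth points are dense in the boundary of every convex body (see \cite[Section 2.2]{sch}). We record two standard consequences.

\begin{lemma}\label{smooth}
\item[(i)] If $s$ is smooth and $y\in E_{+}$ satisfies $f_{s}(y)>0$, then $\alpha s+y\in\Int E_{+}$, for every $\alpha>0$.
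\item[(ii)] If $x\in E$ satisfies $f_{s}(x)\ge 0$ for every smooth $s$, then $x\in E_{+}$.
\end{lemma}
\begin{proof}
(i): A member of $N$ which vanishes at $\alpha s+y$ vanishes at both $s$ and $y$, and there is no such functional.\medskip

(ii): Suppose that $x\notin E_{+}$, and take $c\in\Int E_{+}$ outside of $\R x$. The open segment between $c$ and $x$ contains a boundary point $y\ne 0$ of $E_{+}$. Choose smooth points $s_{n}\to y/u(y)$ such that $f_{s_{n}}$ converges to some $f\in N$. Then $f(y)=0<f(c)$, hence $f(x)<0$, and so $f_{s_{n}}(x)<0$ for large $n$.
\end{proof}

\section{Nonlocality of non-classical models}\label{secmain}

We first show that two models with positive $\nu$ violate the CHSH inequality. The rest of the section identifies the finite dimensional models with $\nu=0$.

\subsection{From splittings to a Bell violation}\label{sbviol}

In this subsection $(E,u)$ and $(F,w)$ are models of arbitrary dimension.

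\begin{theorem}\label{violation}
$\chsh(E,F)\ge 2+\frac12\,\nu(E)\,\nu(F)$.
\end{theorem}
\begin{proof}
Taking all four effects to be zero shows that $\chsh(E,F)\ge 2$. Let $(a,e)$ and $(b,f)$ be splittings of $x\in K_{E}$, let $(c,g)$ and $(d,h)$ be splittings of $y\in K_{F}$, and let $\kappa,\lambda\in[0,1]$ satisfy
$$a+b\le(2-\kappa)x,\qquad c+d\le(2-\lambda)y.$$
Put $\varepsilon:=\frac14\kappa\lambda$. The suprema of $\kappa f(a)$ and $\lambda g(d)$ over all such data are $\nu(E)$ and $\nu(F)$. Hence, it is enough to prove that $\chsh(E,F)\ge 2+2\varepsilon f(a)g(d)$, and we may assume that $\varepsilon f(a)g(d)>0$. Define
$$\omega_{0}:=b\otimes y+x\otimes c-a\otimes c-b\otimes c-b\otimes d+a\otimes d,\qquad \omega:=\omega_{0}-\varepsilon\, a\otimes d.$$

We claim that $\omega$ is positive and $\omega(u,w)\le 1$. Let $\varphi$ and $\psi$ be effects on $E$ and $F$. If $\varphi(x)\psi(y)=0$, then $\omega(\varphi,\psi)=0$. Otherwise
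$$\frac{\omega(\varphi,\psi)}{\varphi(x)\psi(y)}=\Gamma(\alpha,\beta,\gamma,\delta)-\varepsilon\alpha\delta,\quad\mbox{where}\quad (\alpha,\beta,\gamma,\delta):=\left(\frac{\varphi(a)}{\varphi(x)},\frac{\varphi(b)}{\varphi(x)},\frac{\psi(c)}{\psi(y)},\frac{\psi(d)}{\psi(y)}\right).$$
These four numbers lie in $[0,1]$, which for $\varphi=u$ and $\psi=w$ gives $\omega(u,w)\le 1$. They also satisfy $\alpha+\beta\le 2-\kappa$ and $\gamma+\delta\le 2-\lambda$. By \eqref{interp} we have
$$\Gamma\ge\alpha\delta(1-\beta\gamma)+(1-\alpha)(1-\delta)\beta\gamma.$$
If $\beta\le 1-\frac{\kappa}{2}$ or $\gamma\le 1-\frac{\lambda}{2}$, then $1-\beta\gamma\ge\varepsilon$, and so $\Gamma\ge\varepsilon\alpha\delta$. In the remaining case $1-\alpha\ge\frac{\kappa}{2}$ and $1-\delta\ge\frac{\lambda}{2}$, and so $\Gamma\ge\alpha\delta(1-\beta\gamma)+\varepsilon\beta\gamma\ge\varepsilon\alpha\delta$. The claim is proven.\medskip

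Next, we evaluate $S_{\omega}$ for the effects $e,f,g,h$. Let $s_{i},s'_{i}$ be as in Subsection \ref{sbmod}, and put $t_{1}:=2a-x$, $t_{2}:=2b-x$, $t'_{1}:=2c-y$ and $t'_{2}:=2d-y$. With $J:=\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$ we have
$$4\omega_{0}=2x\otimes y-\sum_{i,j}J_{ij}\,t_{i}\otimes t'_{j},\qquad S_{\omega_{0}}=\sum_{k,l}J_{kl}\,\omega_{0}(s_{k},s'_{l}).$$
The definition of a splitting gives $s_{i}(x)=u(t_{i})$, and also
$$M:=\big(s_{k}(t_{i})\big)_{k,i}=\begin{pmatrix}1&m\\ n&1\end{pmatrix},\quad\mbox{where}\quad m-n=4\big(e(b)-f(a)\big).$$
Likewise, $s'_{j}(y)=w(t'_{j})$, and $M':=\big(s'_{l}(t'_{j})\big)_{l,j}$ has the same form, with $m'-n'=4\big(g(d)-h(c)\big)$. In $4S_{\omega_{0}}+8\omega_{0}(u,w)$ the terms $2\sum J_{kl}s_{k}(x)s'_{l}(y)$ and $-2\sum J_{ij}u(t_{i})w(t'_{j})$ cancel. Since
$$J^{\top}MJ=\begin{pmatrix}2+m+n&m-n\\ n-m&2-m-n\end{pmatrix},$$
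what is left is
$$4S_{\omega_{0}}+8\omega_{0}(u,w)=4-\sum_{l,j}\big(J^{\top}MJ\big)_{lj}M'_{lj}=-(m-n)(m'-n').$$
Furthermore, $e(a)=u(a)$ and $h(d)=w(d)$ yield $\Gamma_{a\otimes d}=u(a)w(d)-f(a)g(d)$, that is, $S_{a\otimes d}+2u(a)w(d)=4f(a)g(d)$. Altogether,
\begin{equation}\label{value}
S_{\omega}+2\omega(u,w)=-4\big(e(b)-f(a)\big)\big(g(d)-h(c)\big)-4\varepsilon f(a)g(d).
\end{equation}

Now repeat the construction with $(a,e)$ and $(b,f)$ interchanged. The first term on the right side of \eqref{value} changes its sign, and the second becomes $-4\varepsilon e(b)g(d)\le 0$. Hence, the two right sides add up to at most $-4\varepsilon f(a)g(d)$. One of the two constructions therefore gives a positive tensor $\omega'$ with $\omega'(u,w)\le 1$, and four effects, such that
$$S_{\omega'}+2\omega'(u,w)\le-2\varepsilon f(a)g(d)<0.$$
We have $\omega'(u,w)>0$, since otherwise $\omega'$ would vanish on all pairs of effects, making the left side zero. The CHSH value of the joint state $\omega'/\omega'(u,w)$ is at most $-2-2\varepsilon f(a)g(d)$, as required.
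\end{proof}

\subsection{Apexes}\label{sbapex}

Throughout the subsection $(E,u)$ is a model with $2\le\dim E<\infty$ and $\nu(E)=0$. We keep the notation of Subsection \ref{sbrk}.

Call $v\in K$ an \emph{apex} if $f_{s}(v)=1$ for some smooth $s$. In this case $u-f_{s}\in N$ vanishes at $v$. Hence, $v\in\partial K$, and we can define
$$p_{v}(y):=\min\{f(y),~ f\in N,~ f(v)=0\},\qquad y\in K.$$
This is a continuous function with values in $[0,1]$, and $p_{v}(y)>0$ if and only if $y+v\in\Int E_{+}$.

\begin{lemma}\label{rigid}
Let $s$ be smooth and let $v\in K$ satisfy $f_{s}(v)=1$. If $f\in N$ and $f(s)<p_{v}(s)$, then $f(v)=1$.
\end{lemma}
\begin{proof}
For a functional $f$ put $\Psi(f):=\big(p_{v}(s)-f(s)\big)\big(1-f(v)\big)$. If the claim fails, then the maximum of $\Psi$ on $N$ is strictly positive. Let $f\in N$ be a point of maximum, so that $\alpha:=1-f(v)>0$ and $\beta:=p_{v}(s)-f(s)>0$. Put $x:=\alpha s+\beta v$, and note that $(\beta v,f_{s})$ is a splitting of $x$.\medskip

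We will use $f$ to construct a second splitting of $x$. Take $z\in K$ with $f(z)=1$, and let $g$ be a positive functional with $g(z)=1$. For $t\in(0,1)$ let $m_{t}\ge 0$ and $M_{t}\ge 1$ be the minimum and the maximum of $g_{t}:=f+t(g-f)$ on $K$. If $t$ is small, then $g_{t}(s)<p_{v}(s)\le 1$ and $m_{t}\le g_{t}(v)<1$. For $y\in\{s,v\}$ the normalization $\widehat{g}_{t}\in N$ of $g_{t}$ then satisfies
$$\widehat{g}_{t}(y)\le\frac{g_{t}(y)-m_{t}}{1-m_{t}}\le g_{t}(y).$$
Consequently,
$$\Psi(f)\ge\Psi(\widehat{g}_{t})\ge\Psi(g_{t})=\Psi(f)-t\,(g-f)(x)+O(t^{2}),$$
and so $g(x)\ge f(x)$. By part (ii) of Lemma \ref{ray}, $(b,f)$ is a splitting of $x$, where $b:=\tau_{z}(x)z$.\medskip

Since $f_{s}(x)=\beta>0$, either $f_{s}(x-b)>0$ or $f_{s}(b)>0$. In the first case $\alpha s+(x-b)\in\Int E_{+}$, by part (i) of Lemma \ref{smooth}. Lemma \ref{disjoint} applied to $(\beta v,f_{s})$ and $(b,f)$ gives $f(v)=0$. Then $f(s)\ge p_{v}(s)$, contrary to $\beta>0$. In the second case $\alpha s+b\in\Int E_{+}$. Lemma \ref{disjoint} applied to $(\beta v,f_{s})$ and $(x-b,u-f)$ gives $f(v)=1$, contrary to $\alpha>0$.
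\end{proof}

\begin{proposition}\label{apex}
Let $s$ be a smooth point. Then:
\item[(i)] There is exactly one $v\in K$ with $f_{s}(v)=1$.
\item[(ii)] $f_{s}(v)\in\{0,1\}$, for every apex $v$.
\end{proposition}
\begin{proof}
(i): Existence is clear. Assume that $f_{s}(v)=f_{s}(v')=1$ for distinct $v,v'\in K$. By part (i) of Lemma \ref{smooth} both $p_{v}(s)$ and $p_{v'}(s)$ are strictly positive. Take a functional $g$ with $g(v)\ne g(v')$. As $t\to 0$, the normalization of $f_{s}+tg$ tends to $f_{s}$, and so its value at $s$ tends to $0$. By Lemma \ref{rigid}, for small $t>0$ this normalization equals $1$ at both $v$ and $v'$. This contradicts the choice of $g$.\medskip

(ii): Let $D$ be the set of smooth points $r$ with $f_{r}(v)=1$. It is a nonempty subset of $B_{v}$; let $U$ be its closure in $B_{v}$.

Fix $y\in U$ and put $\eta:=\frac12p_{v}(y)>0$. As $p_{v}$ is continuous and $N$ is compact, $y$ has an open neighborhood $W$ in $\partial K$ such that $p_{v}>\eta$ on $W$, and $|f(z)-f(z')|<\eta$ for all $f\in N$ and $z,z'\in W$. In particular, $W\subset B_{v}$. Pick $r\in W\cap D$. For every smooth $z\in W$ we have
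$$f_{z}(r)=f_{z}(r)-f_{z}(z)<\eta<p_{v}(r),$$
and so $f_{z}(v)=1$, by Lemma \ref{rigid}. Thus, all smooth points of $W$ belong to $D$. Since they are dense in $W$, we get $W\subset U$.

We have shown that $U$ is open in $B_{v}$, and that every smooth point of $U$ belongs to $D$. By part (iii) of Lemma \ref{ray} it follows that $U=B_{v}$. Finally, if $f_{s}(v)>0$, then $s\in B_{v}$ by part (i) of Lemma \ref{smooth}, and so $s\in D$.
\end{proof}

\subsection{Subadditivity and the main theorem}\label{sbadd}

Until the end of the proof of Proposition \ref{additive} we retain the assumptions of Subsection \ref{sbapex}.

By Proposition \ref{apex} every $f_{s}$ equals $1$ at one apex and vanishes at all the others, and every apex arises in this way. Hence, the apexes are linearly independent. Enumerate them as $v_{1},\dots,v_{m}$ and let $H$ be their span. Let $Q_{i}$ be the set of all effects which equal $1$ at $v_{i}$ and vanish at $v_{j}$, for $j\ne i$. These sets are nonempty and compact, and so we can define continuous positively homogeneous maps
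$$\sigma_{i}(x):=\min_{f\in Q_{i}}f(x),\qquad \tau(x):=\sum_{i=1}^{m}\sigma_{i}(x)v_{i},\qquad x\in E.$$
Clearly, $\sigma_{i}\big(x-\sum_{j}\lambda_{j}v_{j}\big)=\sigma_{i}(x)-\lambda_{i}$. Every $f_{s}$ belongs to some $Q_{i}$, and so part (ii) of Lemma \ref{smooth} shows that $x\ge 0$ if and only if $\sigma_{i}(x)\ge 0$ for all $i$.

It follows that $H$ is order isomorphic to $\R^{m}$, and that $\tau(x)$ is the greatest element of $H$ below $x$. In particular,
$$\tau(x)=\bigvee\left([0,x]\cap H\right),\qquad x\in E_{+}.$$
So on $E_{+}$ our map is the Riesz-Kantorovich map $\tau_{T}$ of \cite{bil}, where $T$ is the identity of $H$. It is superadditive on all of $E$. Its subadditivity does not follow from the conclusions of Proposition \ref{apex} alone (see Example \ref{bipyramid}), and requires another pair of splittings.

\begin{proposition}\label{additive}
The map $\tau$ is additive, and $H=E$.
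\end{proposition}
\begin{proof}
For $x\in E$ the positive elements $x-\tau(x)$ and $-x-\tau(-x)$ add up to $-\tau(x)-\tau(-x)$. If $\tau$ is additive, both of them vanish, and so $x\in H$. Conversely, if $H=E$, then $\tau$ is the identity. Hence, the two claims are equivalent. Assume that they fail.

Put $r(x):=u\big(x-\tau(x)\big)$. This function is continuous, positively homogeneous, invariant under translations by $H$, zero on $H$ and strictly positive outside of $H$. By compactness of the unit sphere of $E/H$, the ratio $\frac{r(x)}{r(x)+r(-x)}$ attains its minimum $\lambda\in(0,1)$ over $E\setminus H$ at some point $z$. Let
$$y_{+}:=z-\tau(z),\qquad y_{-}:=-z-\tau(-z),\qquad h:=y_{+}+y_{-}.$$
Then $y_{\pm}\ge 0$, $\sigma_{i}(y_{\pm})=0$ for every $i$, and $h$ is a nonzero positive element of $H$.\medskip

Choose $g_{i}\in Q_{i}$ with $g_{i}(y_{-})=0$, and put $f:=\lambda\sum_{i}g_{i}\ge 0$. Let us show that $f\le u$. For $x\in E_{+}$ we have
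$$\sum_{i}g_{i}(x)\le-\sum_{i}\sigma_{i}(-x)=-u\big(\tau(-x)\big)=r(x)+r(-x)+u\big(\tau(x)\big).$$
The minimality of $\lambda$ and $\tau(x)\ge 0$ now give $f(x)\le r(x)+\lambda u\big(\tau(x)\big)\le u(x)$. Thus, $f$ is an effect. It vanishes at $y_{-}$ and agrees with $\lambda u$ on $H$. Therefore,
$$f(y_{+})=f(h)=\lambda u(h)=\lambda\big(r(z)+r(-z)\big)=r(z)=u(y_{+}).$$

Fix $i$ with $\sigma_{i}(h)>0$. Since $\sigma_{i}(y_{+})=0$, there is $\varepsilon\in(0,1)$ such that $x:=y_{+}+\varepsilon y_{-}$ satisfies $\mu:=\sigma_{i}(x)<\sigma_{i}(h)$. As $x\ge\varepsilon h$, we also have $\mu>0$. By the preceding paragraph $(y_{+},f)$ is a splitting of $x$. Choose $e\in Q_{i}$ with $e(x)=\mu$. Since $\mu v_{i}\le\tau(x)\le x$, the pair $(\mu v_{i},e)$ is another splitting of $x$.

The sum of the two complements is $c:=(x-\mu v_{i})+\varepsilon y_{-}$, and
$$\big(\sigma_{i}(h)-\mu\big)v_{i}\le h-\mu v_{i}=(x-\mu v_{i})+(1-\varepsilon)y_{-}\le\frac{1}{\varepsilon}c.$$
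Hence, $v_{i}$ is dominated by a multiple of $c$, and then so is $x\le c+\mu v_{i}$. Lemma \ref{disjoint} yields $f(\mu v_{i})=0$. However, $f(\mu v_{i})=\lambda\mu>0$, contradiction.
\end{proof}

\begin{theorem}\label{nu}
A finite dimensional model $(E,u)$ satisfies $\nu(E)=0$ if and only if $E$ is a vector lattice.
\end{theorem}
\begin{proof}
If $E$ is a vector lattice, then $\chsh(E,E)\le 2$ by Proposition \ref{local}, and so $\nu(E)=0$ by Theorem \ref{violation}. Conversely, assume that $\nu(E)=0$. The case $\dim E=1$ is trivial. Otherwise, Proposition \ref{additive} shows that $E=H$ is order isomorphic to $\R^{m}$.
\end{proof}

We can now answer the question from \cite{alp,alpp2}.

\begin{theorem}\label{main}
For finite dimensional models $(E,u)$ and $(F,w)$ the following conditions are equivalent:
\item[(i)] Neither $K_{E}$ nor $K_{F}$ is a simplex;
\item[(ii)] $\nu(E)\nu(F)>0$;
\item[(iii)] $\chsh(E,F)>2$;
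\item[(iv)] Some joint state of $E$ and $F$ violates a Bell inequality.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is Theorem \ref{nu}, and (ii)$\Rightarrow$(iii) is Theorem \ref{violation}. (iii)$\Rightarrow$(iv) was observed in Subsection \ref{sbmod}. (iv)$\Rightarrow$(i) follows from Proposition \ref{local}, since locality is symmetric in $E$ and $F$.
\end{proof}

\begin{remark}
The quantitative version of the question in \cite{alp} asks for a measure of non-classicality which vanishes exactly on classical theories, and for a universal lower bound on the Bell violation in terms of that measure. Theorems \ref{violation} and \ref{nu} provide such a pair.

The existence of steering, also asked about in \cite{alpp2}, follows as well. A joint state with a local hidden state model is local, and so the state in (iv) is steerable in both directions. Finally, the tensors in the proof of Theorem \ref{violation} belong to $\spa\{x,a,b\}\otimes\spa\{y,c,d\}$, so that the nonlocal state can always be taken of rank at most three.
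\qed\end{remark}

\section{Models of infinite dimension}\label{secinf}

Theorem \ref{violation} holds in any dimension. For instance, by Example \ref{quantum} every finite dimensional non-classical model violates the CHSH inequality together with any quantum system with at least two levels. The proof of Theorem \ref{nu}, on the other hand, depends on interior points of the cone. In this section we show that $\nu$ can be avoided if one of the state spaces is a polytope.

Throughout the section $A$ is an Archimedean order unit space with the unit $u$, and $E:=A^{*}$. Then $(E,u)$ is a model, and every nonempty compact convex set in a Hausdorff locally convex space arises as $K_{E}$. The space $E$ is a vector lattice if and only if $K_{E}$ is a Choquet simplex. We will use the following facts (see \cite[Chapter II]{alf}): every $t\in E$ can be written as $t=a-b$, with $a,b\in E_{+}$ and $\|t\|=u(a)+u(b)$, and the unit ball of $E^{*}$ is $[-u,u]$.

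\begin{lemma}\label{lower}
Assume that $E$ is not a vector lattice. Then there are $a,b\in E_{+}$, an effect $e$ such that $(a,e)$ is a splitting of $a+b$, a finite dimensional subspace $G\ni a,b$, and a positive functional $\varphi$ on $G$ such that
$$\varphi(a)=\varphi(b)=\sup\{\varphi(v),~ v\in G,~ v\le a,b\}=1.$$
\end{lemma}
\begin{proof}
Take $t\in E$ such that $t\vee 0$ does not exist, and decompose it as $t=a-b$ as above. If $s\in[-u,u]$ satisfies $s(t)=\|t\|$, then $s(a)=u(a)$ and $s(b)=-u(b)$. Hence, $e:=\frac12(u+s)$ satisfies $e(a)=u(a)$ and $e(b)=0$.

Since $a$ is not the least upper bound of $t$ and $0$, there is $c\ge t,0$ such that $v_{0}:=a-c\not\le 0$. Note that $v_{0}\le a,b$. The space $G:=\spa\{a,b,c\}$ has a closed generating cone, and so its dual cone is generated by extreme rays. Hence, there is an extreme positive functional $\varphi$ on $G$ with $\varphi(v_{0})>0$. Then $\varphi(a),\varphi(b)>0$. Rescaling $a$ and $b$ separately, which does not affect the properties of $e$, we may assume that $\varphi(a)=\varphi(b)=1$.

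The Riesz-Kantorovich expression $\rho(x,y):=\sup\{\varphi(v),~ v\in G,~ v\le x,y\}$ is finite, positively homogeneous and superadditive on $G\times G$. By the Hahn-Banach theorem there are linear functionals $\varphi_{1},\varphi_{2}$ on $G$ such that $\varphi_{1}(x)+\varphi_{2}(y)\ge\rho(x,y)$ everywhere, with equality at $(a,b)$. They are positive because $\rho\ge 0$ on $G_{+}\times G_{+}$, and $\varphi_{1}+\varphi_{2}=\varphi$ because $\rho(x,x)=\varphi(x)$ for all $x\in G$. Since $\varphi$ is extreme, $\varphi_{1}=\lambda\varphi$ and $\varphi_{2}=(1-\lambda)\varphi$, for some $\lambda\in[0,1]$. Thus, $\rho(a,b)=1$.
\end{proof}

\begin{lemma}\label{facets}
Let $(F,w)$ be a finite dimensional model such that $K_{F}$ is a polytope, but not a simplex. Then there are effects $g,h$ and $p,q,r,y\in F_{+}$ such that
$$p+q=r+y,\qquad g(p)=g(r)=0=h(q)=h(r),\qquad (g+h-w)(y)>0.$$
\end{lemma}
\begin{proof}
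For a facet $C$ of $K_{F}$ let $g_{C}$ be the effect which vanishes on $C$ and has maximum $1$ on $K_{F}$. Call two facets adjacent if their intersection is a facet of each of them.

Suppose that $g_{C}+g_{D}\le w$ whenever $C$ and $D$ are adjacent. Fix $C$ and a vertex $v$ with $g_{C}(v)=1$. Then all facets adjacent to $C$ contain $v$. Hence, the half-spaces determined by $C$ and by these facets cut out the pyramid $\conv(C\cup\{v\})$, which therefore equals $K_{F}$. So every facet misses exactly one vertex. Since every vertex is missed by some facet, the vertices are linearly independent, and $K_{F}$ is a simplex. This is a contradiction.

Hence, there are adjacent facets $C,D$ and $y\in K_{F}$ such that $g:=g_{C}$ and $h:=g_{D}$ satisfy $g(y)+h(y)>1$. Choose $p_{0}\in\R_{+}C$ with $h(p_{0})=h(y)$, and $q\in\R_{+}D$ with $g(q)=g(y)$. Then $p_{0}+q-y$ belongs to $\ker g\cap\ker h=\spa(C\cap D)$. Write it as $r-r'$, where $r,r'\in\R_{+}(C\cap D)$, and put $p:=p_{0}+r'$.
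\end{proof}

Namioka and Phelps \cite{np} showed that Choquet simplices are characterized by the absence of entanglement with a square. The next result replaces the square with any polytope other than a simplex, and entanglement with nonlocality.

\begin{theorem}\label{polytope}
Let $(F,w)$ be as in Lemma \ref{facets}. The following conditions are equivalent:
\item[(i)] $E$ is a vector lattice;
\item[(ii)] Every joint state of $E$ and $F$ is local;
\item[(iii)] $|S_{\omega}|\le 2$ for every joint state $\omega$, all effects $e,f\in A$ and all effects $g,h$ on $F$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is Proposition \ref{local}, and (ii)$\Rightarrow$(iii) is the CHSH inequality.\medskip

(iii)$\Rightarrow$(i): Assume that $E$ is not a vector lattice, and take the objects provided by Lemmas \ref{lower} and \ref{facets}. Put $\theta_{1}:=(w-g)(q)$ and $\theta_{2}:=(w-h)(p)$. Then
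$$w(r)-\theta_{1}-\theta_{2}=(g+h-w)(p+q-r)=(g+h-w)(y)>0.$$
Hence, there is $v\in G$ such that $v\le a,b$ and $w(r)\varphi(v)>\theta_{1}+\theta_{2}$. The element $z:=w(r)v-\theta_{1}a-\theta_{2}b$ of $G$ satisfies $\varphi(z)>0$. Therefore $z\not\le 0$, and there is an effect $f\in A$ with $f(z)>0$.

Let $\omega:=a\otimes q+b\otimes p-v\otimes r$. This tensor is positive, since for any effects $\chi$ on $E$ and $\psi$ on $F$ we have $\chi(a),\chi(b)\ge\chi(v)^{+}$, and so
$$\omega(\chi,\psi)\ge\chi(v)^{+}\psi(p+q-r)=\chi(v)^{+}\psi(y)\ge 0.$$
Moreover, $\omega(\cdot,g)=g(q)a$, $\omega(\cdot,h)=h(p)b$ and $\omega(\cdot,g+h-w)=z$. It follows that
$$\Gamma_{\omega}=\omega(u-e,g)+\omega(e,h)-\omega(f,g+h-w)=-f(z)<0.$$
By Goldstine's theorem $e$ is a weak* limit of effects from $A$. Since $\Gamma_{\omega}$ is weak* continuous in $e$, we may replace $e$ with an effect from $A$ and keep $\Gamma_{\omega}<0$. In particular $\omega(u,w)>0$, and the CHSH value of the joint state $\omega/\omega(u,w)$ exceeds $2$.
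\end{proof}

We do not know whether Theorem \ref{main} is valid without any restriction on the dimensions, even in the following case.

\begin{question}
Assume that $K_{E}$ is not a Choquet simplex and $K_{F}$ is a disc. Do $E$ and $F$ have a nonlocal joint state?
\end{question}

\section{Some counterexamples}\label{secex}

The first example shows that $\chsh(E,F)$ is not determined by the cones, and that the number $2$ in condition (iii) of Theorem \ref{main} cannot be increased.

\begin{example}\label{nogap}
Let $\Delta\subset\R^{2}$ be the triangle with the vertices $o:=(0,0)$, $(1,0)$ and $(0,1)$. For $t\in[0,1]$ let $K_{t}$ be the convex hull of $\Delta$ and $\left(\frac{1+t}{2},\frac{1+t}{2}\right)$. Identify $\R^{2}$ with a plane $u^{-1}(1)$ in $\R^{3}$, and let $E_{t}$ be the model whose set of states is $K_{t}$. Then $E_{0}$ is a vector lattice, $K_{t}$ is a quadrilateral for $t>0$, and $K_{1}$ is a square.

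The Popescu-Rohrlich box \cite{pr} shows that $\chsh(E_{1},E_{1})=4$. All cones over quadrilaterals are isomorphic. Hence, for every $t>0$ two copies of $E_{t}$ reach the value $4$ if we are allowed to replace $u$ with another strictly positive functional, that is, to filter.

Nevertheless, $\chsh(E_{t},F)\le 2+4t$, for every model $(F,w)$. Indeed, the operator $Rx:=\frac{x+t\,u(x)o}{1+t}$ maps $K_{t}$ into $\Delta$. Hence, if $\omega$ is a joint state of $E_{t}$ and $F$, then $\omega_{1}:=(R\otimes\mathrm{Id})\omega$ and $\omega_{2}:=o\otimes\omega(u,\cdot)$ are joint states of $E_{0}$ and $F$. Effects on $E_{t}$ are also effects on $E_{0}$, because $\Delta\subset K_{t}$. By Proposition \ref{local} we get $|S_{\omega_{1}}|,|S_{\omega_{2}}|\le 2$. Since $\omega=(1+t)\omega_{1}-t\omega_{2}$, we conclude that $|S_{\omega}|\le 2+4t$.
\qed\end{example}

Next, we exhibit a model which satisfies both conclusions of Proposition \ref{apex}, but for which $\tau$ is not additive.

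\begin{example}\label{bipyramid}
Order $E:=\R^{4}$ by the cone $\{x,~ x_{1},x_{2},x_{3}\ge|x_{4}|\}$, and let $u(x):=x_{1}+x_{2}+x_{3}$. Then $K_{E}$ is a triangular bipyramid. Its vertices are the first three basis vectors $v_{1},v_{2},v_{3}$ and $\frac13(1,1,1,\pm 1)$. The functionals $f_{s}$ are $x_{i}\pm x_{4}$, for $i=1,2,3$. Each of them equals $1$ on $K_{E}$ only at $v_{i}$, and vanishes at the other two apexes. However, $\sigma_{i}(x)=x_{i}-|x_{4}|$ is not additive.

The construction from Proposition \ref{additive} detects this as follows. The element $x:=(3,3,3,1)$ has the splittings $(a,e)$ and $(b,f)$, where $a:=(2,0,0,0)$, $b:=(2,2,2,2)$, $e(y):=y_{1}-y_{4}$ and $f(y):=\frac12\big(u(y)+3y_{4}\big)$. We have $(x-a)+(x-b)=(2,4,4,0)\in\Int E_{+}$ and $f(a)=1$. Thus, $\nu(E)>0$.
\qed\end{example}

\begin{thebibliography}{ALPSW20}\small

\bibitem[Alf71]{alf} E.~M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer, 1971.

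\bibitem[AT07]{at} C.~D. Aliprantis and R.~Tourky, \emph{Cones and duality}, Graduate Studies in Mathematics 84, American Mathematical Society, 2007.

\bibitem[ALP19]{alp} G.~Aubrun, L.~Lami and C.~Palazuelos, \emph{Universal entangleability of non-classical theories}, arXiv:1910.04745.

\bibitem[ALPP21]{alpp1} G.~Aubrun, L.~Lami, C.~Palazuelos and M.~Pl\'avala, \emph{Entangleability of cones}, Geom. Funct. Anal. \textbf{31} (2021), 181--205.

\bibitem[ALPP22]{alpp2} G.~Aubrun, L.~Lami, C.~Palazuelos and M.~Pl\'avala, \emph{Entanglement and superposition are equivalent concepts in any physical theory}, Phys. Rev. Lett. \textbf{128} (2022), 160402.

\bibitem[ALPSW20]{alpsw} G.~Aubrun, L.~Lami, C.~Palazuelos, S.~J. Szarek and A.~Winter, \emph{Universal gaps for XOR games from estimates on tensor norm ratios}, Comm. Math. Phys. \textbf{375} (2020), 679--724.

\bibitem[Bar81]{bar} G.~P. Barker, \emph{Theory of cones}, Linear Algebra Appl. \textbf{39} (1981), 263--291.

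\bibitem[Bil26]{bil} E.~Bilokopytov, \emph{Extensions of operators between ordered vector spaces}, arXiv:2611.08735.

\bibitem[CHSH69]{chsh} J.~F. Clauser, M.~A. Horne, A.~Shimony and R.~A. Holt, \emph{Proposed experiment to test local hidden-variable theories}, Phys. Rev. Lett. \textbf{23} (1969), 880--884.

\bibitem[HQBB13]{hqbb} F.~Hirsch, M.~T. Quintino, J.~Bowles and N.~Brunner, \emph{Genuine hidden quantum nonlocality}, Phys. Rev. Lett. \textbf{111} (2013), 160402.

\bibitem[JGBB11]{jgbb} P.~Janotta, C.~Gogolin, J.~Barrett and N.~Brunner, \emph{Limits on non-local correlations from the structure of the local state space}, New J. Phys. \textbf{13} (2011), 063024.

\bibitem[Jen18]{jen} A.~Jen\v{c}ov\'a, \emph{Incompatible measurements in a class of general probabilistic theories}, Phys. Rev. A \textbf{98} (2018), 012133.

\bibitem[Lam18]{lam} L.~Lami, \emph{Non-classical correlations in quantum mechanics and beyond}, PhD thesis, arXiv:1803.02902.

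\bibitem[NP69]{np} I.~Namioka and R.~R. Phelps, \emph{Tensor products of compact convex sets}, Pacific J. Math. \textbf{31} (1969), 469--480.

\bibitem[Pl\'a16]{pla} M.~Pl\'avala, \emph{All measurements in a probabilistic theory are compatible if and only if the state space is a simplex}, Phys. Rev. A \textbf{94} (2016), 042108.

\bibitem[PR94]{pr} S.~Popescu and D.~Rohrlich, \emph{Quantum nonlocality as an axiom}, Found. Phys. \textbf{24} (1994), 379--385.

\bibitem[Sch14]{sch} R.~Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[Sol05]{sol} V.~Soltan, \emph{Affine diameters of convex bodies -- a survey}, Expo. Math. \textbf{23} (2005), 47--63.

\bibitem[SB14]{sb} N.~Stevens and P.~Busch, \emph{Steering, incompatibility, and Bell inequality violations in a class of probabilistic theories}, Phys. Rev. A \textbf{89} (2014), 022123.

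\bibitem[Tak24]{tak} R.~Takakura, \emph{Optimal CHSH values for regular polygon theories in generalized probabilistic theories}, arXiv:2401.04596.

\bibitem[WPF09]{wpf} M.~M. Wolf, D.~Perez-Garcia and C.~Fernandez, \emph{Measurements incompatible in quantum theory cannot be measured jointly in any other no-signaling theory}, Phys. Rev. Lett. \textbf{103} (2009), 230402.

\end{thebibliography}

\end{document}
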